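# Sharp comparison of the Carathéodory and Lempert functions on locally convexifiable domains of finite type

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that $\tanh l_D(z,w)\le(1+C\delta_D(z)\delta_D(w))\tanh c_D(z,w)$ on every bounded, locally convexifiable domain of finite type. The boundary need only be $C^{1,\alpha}$. This strengthens Nikolov's comparison theorem and extends it beyond strongly pseudoconvex domains, with exponents independent of the type. The estimate is sharp, and neither finite type nor convexifiability can be dropped.

## 1. Introduction

Let $D\subset\mathbb C^n$ be a bounded domain. Let $c_D\le k_D\le l_D$ be its Carathéodory distance, Kobayashi distance and Lempert function, and let $\gamma_D\le\kappa_D$ be its Carathéodory and Kobayashi metrics. Put
$$c_D^*=\tanh c_D,\qquad l_D^*=\tanh l_D,\qquad \delta_D=\operatorname{dist}(\cdot,\partial D),\qquad \Delta=\delta_D(z)\delta_D(w).$$

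### Known results

For strongly pseudoconvex $D$, Nikolov [N2, Theorem 1] proved that, with $a=|z-w|/\sqrt\Delta$,
$$l_D-c_D\le C\Delta\,a(1+a),\qquad \frac{l_D}{c_D}\le1+C\Delta\frac{a(1+a)}{\log(1+a)},\tag{1.1}$$
$$\kappa_D(z;X)\le(1+C\delta_D(z)^2)\,\gamma_D(z;X).\tag{1.2}$$
If the boundary is also $C^{2,\alpha}$, then $l_D=c_D$ for pairs near a boundary point whose difference is almost complex tangential. This is due to Huang and to Bracci, Fornæss and Wold; see [N2, §1].

Much less is known for weakly pseudoconvex domains. For locally $\mathbb C$-convexifiable domains of type at most $m$, Nikolov and Thomas [NT1, Theorems 1.1 and 1.5] proved
$$l_D-k_D\le C|z-w|^{1/m},\qquad\text{and locally}\qquad k_{D\cap U}-k_D\le C|z-w|^{1/m}.\tag{1.3}$$
They remark that "comparing with the Carathéodory distance seems to require strict pseudoconvexity". The metric $\gamma_D$ near convex boundary points was studied in [JN, N1], to my knowledge without a rate for $\kappa_D/\gamma_D$. Finite type alone is not enough: Edigarian [E] found a bounded pseudoconvex domain with real-analytic boundary on which $\kappa_D/\gamma_D$ is unbounded.

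### New results

Call a bounded domain $D$ **admissible** if $\partial D$ is $C^{1,\alpha}$ for some $\alpha\in(0,1]$ and every $p\in\partial D$ has a holomorphic chart $\Psi:U\to\mathbb C^n$ such that:

- $D'=\Psi(D\cap U)$ is convex;
- for some $m\ge2$ and $C>0$, every complex affine disc in $D'$ centred at a point $x$ near $\Psi(p)$ has radius at most $C\delta_{D'}(x)^{1/m}$.

The second condition is Mercer's $m$-convexity [M]. It holds if $\partial D'$ is $C^m$ and of type at most $m$ at $\Psi(p)$. Indeed, on such a disc of radius $s$, a convex local defining function $r$ satisfies $|r-r(x)|\le|r(x)|$, while Taylor's formula gives $\sup|r-r(x)|\ge cs^m$. Thus all $C^2$ strongly pseudoconvex domains are admissible, and so are all smooth locally convexifiable domains of finite type.

**Theorem 1.** *If $D$ is admissible, there is $C>0$ such that (1.2) holds and*
$$l_D^*(z,w)\le\bigl(1+C\delta_D(z)\delta_D(w)\bigr)\,c_D^*(z,w)\qquad(z,w\in D).\tag{1.4}$$

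**Theorem 2.** *If $D$ is admissible and $U$ is a neighbourhood of $p\in\partial D$, there is $C>0$ such that $l^*_{D\cap U}\le(1+C\Delta)\,c_D^*$ for all $z,w\in D$ near $p$.*

**Corollary 3.** *The estimates (1.1) hold on every admissible domain. If $\partial D$ is $C^{1,1}$, then near each boundary point they also hold with*
$$a=\frac{|(z-w)_N|+|z-w|^2+|z-w|\sqrt{\delta_D(z)}}{\sqrt\Delta},\tag{1.5}$$
*where $(z-w)_N$ is the complex normal component at the boundary point nearest to $z$.*

So, for convexifiable domains, the bound $|z-w|^{1/m}$ in (1.3) becomes $|z-w|(|z-w|+\sqrt\Delta)$, and $k_D$ is replaced by the smaller $c_D$. Domains that are only $\mathbb C$-convexifiable are not treated here. The choice (1.5) sharpens (1.1) even for $C^2$ strongly pseudoconvex domains. For $C^{2,\alpha}$ ones, this particular gain also follows from the tangential equality quoted above.

For sharpness, let $n\ge2$, and let $\Theta$ be a smooth, even, convex, nonnegative function on $\mathbb R$ vanishing exactly at $0$. Put
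$$D_\Theta=\{(z_1,z')\in\mathbb C^*\times\mathbb C^{n-1}:\Theta(\log|z_1|)+|z'|^2<1\}.$$

**Proposition 4.** *Let $D=D_\Theta$.*

*(a) If $\Theta(t)=t^{2k}$, then $D$ is admissible, of type $2k$, and there is $c>0$ with the following properties. At every $z\in D$, some $X\ne0$ satisfies $\kappa_D(z;X)\ge(1+c\delta_D(z)^2)\gamma_D(z;X)$. Moreover, $l_D^*\ge(1+c\Delta)c_D^*$ for all pairs in the annulus $D\cap\{z'=0\}$.*

*(b) If $\Theta(t)=e^{-1/t^2}$ near $0$, then $\partial D$ is smooth, locally convexifiable and contains no analytic disc. Yet $\sup_{X\neq0}(\kappa_D/\gamma_D)-1$ is not $O(\delta_D^\varepsilon)$ for any $\varepsilon>0$.*

### Method

As in [N2], complex geodesics reduce the final estimate to one variable. The proof in [N2] rests on the Fornæss embedding theorem, which needs strong pseudoconvexity. We construct the global function directly instead. We estimate Lempert's left inverse of a local geodesic (§3), cut it off holomorphically (§4), and globalize it with an error vanishing to high order at two boundary points (§5). The cut-off is needed because a complex tangent hyperplane may meet the boundary in long real segments.

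## 2. The local setting

Write $B_k=\{|x|<k/20\}$, and fix $p\in\partial D$. After translating and dilating the chart, we may assume that $\Psi(p)=0$, that the image of the chart contains $\overline{B_{10}}$, and that
$$\Omega=D'\cap B_{10}$$
satisfies the $m$-convexity inequality at all its points. We identify $\Omega$ with a subset of $D$, which can be taken as small as we like. Euclidean notions refer to the chart unless stated otherwise.

Put $\delta=\delta_\Omega$ and fix $o\in\Omega$. Then $\operatorname{diam}\Omega\le1$, and $\delta\asymp\delta_D$ near $p$. Constants in $\lesssim$ and $\asymp$ never depend on the variable points or geodesics.

For $\zeta\in\partial\Omega\cap B_1$, let $L_\zeta$ be the complex affine function with $L_\zeta(\zeta)=0$, $|\nabla L_\zeta|=1$ and $\operatorname{Re}L_\zeta>0$ on $\Omega$. Then $\delta\le|L_\zeta|\le1$ on $\Omega$.

**Lemma 5.** *Let $\Lambda$ be complex affine with $\operatorname{Re}\Lambda>0$ on $\Omega$. For $x\in\Omega$ and $\zeta\in\partial\Omega\cap B_1$,*
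$$\delta(x)\le2\left|\frac{\Lambda(x)}{\Lambda(o)}\right|,\qquad
\left|\frac{\Lambda(x)}{\Lambda(o)}-\frac{L_\zeta(x)}{L_\zeta(o)}\right|\lesssim\left|\frac{\Lambda(\zeta)}{\Lambda(o)}\right|^{\alpha/(1+\alpha)}.$$

*Proof.* We have $\operatorname{Re}\Lambda\ge|\nabla\Lambda|\delta$. Hence $|\Lambda(o)|\le|\Lambda(x)|+|\nabla\Lambda|\le2|\Lambda(x)|/\delta(x)$, which is the first claim.

The same inequality shows that $\Lambda/\Lambda(o)$ is uniformly bounded, so we may assume that $|\Lambda(\zeta)/\Lambda(o)|$ is small. Then $|\nabla\Lambda|\asymp|\Lambda(o)|$, and we normalize $|\nabla\Lambda|=1$.

Let $v,v'$ be the real gradients of $\operatorname{Re}L_\zeta$ and $\operatorname{Re}\Lambda$. If they differ, put $e=(v-v')/|v-v'|$, so that $\langle e,v\rangle=-\langle e,v'\rangle=|v-v'|/2$. By $C^{1,\alpha}$ smoothness, $\zeta+te+Ct^{1+\alpha}v\in\Omega$ for small $t>0$. Evaluating $\operatorname{Re}\Lambda$ there gives
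$$t|v-v'|/2\le|\Lambda(\zeta)|+Ct^{1+\alpha}.$$
Optimizing in $t$ gives $|v-v'|\lesssim|\Lambda(\zeta)|^{\alpha/(1+\alpha)}$, and the second claim follows. ∎

We use the following standard facts, with $t=1-|\lambda|$. If $u$ is holomorphic on the unit disc $\mathbb D$ and $|\arg u|\le\beta\pi/2$ with $0<\beta\le1$, then
$$(t/2)^\beta\le|u(\lambda)/u(0)|\le(2/t)^\beta.\tag{2.1}$$
If $\varphi\in\mathcal O(\mathbb D,\Omega)$ and $d=\delta(\varphi(0))$, then
$$\frac{dt}2\le\delta(\varphi(\lambda))\le\frac{2d}t,\qquad|\varphi'(\lambda)|\lesssim\frac{\delta(\varphi(\lambda))^{1/m}}t.\tag{2.2}$$
The first part of (2.2) is Harnack's inequality for supporting half-spaces. The second follows from the estimate $\kappa_\Omega(x;X)\ge|X|/(2R)$ for convex domains, where $R$ is the radius of the largest affine disc in $\Omega$ centred at $x$ in direction $X$.

## 3. Estimates for Lempert's left inverse

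We use the theorem of Lempert and Royden–Wong ([L], [RWK]; see [JP, §8.2]). On a bounded convex domain, $c_\Omega=l_\Omega$ and $\gamma_\Omega=\kappa_\Omega$. Any two points lie on a complex geodesic $\varphi:\mathbb D\to\Omega$. For this geodesic there is $h\in H^1(\mathbb D,\mathbb C^n)$ such that
$$H(x,\lambda)=\sum_j(\varphi_j(\lambda)-x_j)h_j(\lambda)$$
satisfies $\operatorname{Re}(\bar\tau H(x,\tau))>0$ for all $x\in\Omega$ and almost all $\tau\in\mathbb T=\partial\mathbb D$.

We recall how this yields a left inverse. The Poisson integral of $\bar\tau H(x,\tau)$ is
$$\Lambda_\lambda(x)=\frac{H(x,\lambda)-(1-|\lambda|^2)H(x,0)}{\lambda},\qquad\Lambda_0(x)=\partial_\lambda H(x,0).\tag{3.1}$$
It is affine in $x$, with positive real part on $\Omega$. On $\mathbb T$ we have $\delta(x)|h|\le\operatorname{Re}(\bar\tau H)\le|H|\le|h|$. Hence
$$\operatorname{Re}\Lambda_\lambda(x)\ge\delta(x)|\Lambda_\lambda(y)|\qquad(x,y\in\Omega).\tag{3.2}$$
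In particular, the holomorphic function $\lambda\mapsto\Lambda_\lambda(\varphi(0))$ takes values in a sector of opening less than $\pi$. By (2.1) and (3.2), $\operatorname{Re}\Lambda_\lambda(x)/(1-|\lambda|)\to\infty$ as $|\lambda|\to1$. So $\operatorname{Re}(H(x,\lambda)/\lambda)>0$ near $\mathbb T$. By the argument principle, $H(x,\cdot)$ has exactly one zero $F(x)$, and it is simple. Thus $F\in\mathcal O(\Omega,\mathbb D)$ and $F\circ\varphi=\mathrm{id}$.

We may replace $(\varphi,h)$ by $(\varphi\circ\mathfrak m,(h\circ\mathfrak m)/\mathfrak m')$ for $\mathfrak m\in\operatorname{Aut}\mathbb D$, and multiply $h$ by a positive constant. We therefore normalize
$$F(o)=0,\qquad\|h\|_{H^1}=1,\qquad\text{and put}\quad d=\delta(\varphi(0)).$$
The depth $d$ may be arbitrarily small.

**Lemma 6.** *There is $\varepsilon\in(0,1)$, independent of the geodesic, such that $\varphi$ extends to $\overline{\mathbb D}$ with $\varphi(\mathbb T)\subset\partial\Omega$ and*

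*(a) $|\varphi(\lambda)-\varphi(\lambda')|\lesssim(d|\lambda-\lambda'|)^\varepsilon$.*

*If $\xi\in\mathbb T$, $\zeta=\varphi(\xi)\in B_1$ and $L=L_\zeta$, then on $\Omega$:*

*(b) $|L|\lesssim|F-\xi|^\varepsilon$;*

*(c) $|LF|\lesssim d^\varepsilon$;*

*(d) $|\nabla F|\lesssim|L|^{-1/\varepsilon}\delta^{-3/4}$.*

Part (a) is a uniform version of Mercer's Hölder estimate [M].

*Proof.* The claims weaken as $\varepsilon$ decreases, so $\varepsilon$ may decrease from line to line. Write
$$H(x,\lambda)=(\lambda-F(x))(1-\overline{F(x)}\lambda)\,Q(x,\lambda),\qquad q(x)=|Q(x,0)|.$$
Then $Q(x,\cdot)\in H^1$ and $\bar\tau H=|\tau-F|^2Q$ on $\mathbb T$, so $\operatorname{Re}Q>0$. Evaluating at a point with $|\lambda|=1/2$ and $|\lambda-F(x)|\ge1/2$, and using (2.1), gives $q\lesssim1$.

Since $H(o,0)=0$, the function $\Lambda_\lambda(o)$ is holomorphic in $\lambda$. By (3.2) it lies in a fixed sector $|\arg|\le\beta\pi/2$ with $\beta<1$. Also $\delta(o)\le|\Lambda_0(o)|\le1$. Hence $|\Lambda_\lambda(o)|\gtrsim(1-|\lambda|)^\beta$.

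Let $\lambda=(1-t)\xi$ with $\xi\in\mathbb T$ and $0<t\le1/2$. Both $|\lambda-F|$ and $|1-\bar F\lambda|$ are at most $t+|F-\xi|$. Moreover $|Q(x,\lambda)|\le2q(x)/t$ and $|H(x,0)|\le q(x)$. So (3.1) gives
$$\left|\frac{\Lambda_\lambda(x)}{\Lambda_\lambda(o)}\right|\lesssim q(x)\,t^{-1-\beta}\,(t+|F(x)-\xi|)^2.\tag{3.3}$$

(a) Take $x=\varphi(\lambda)$ in (3.3). Lemma 5 gives $\delta(\varphi(\lambda))\lesssim t^{1-\beta}$, which is also trivially true for $t\ge1/2$. A weighted geometric mean with the bound $2d/t$ gives $\delta(\varphi(\lambda))\lesssim(dt)^{(1-\beta)/3}$. By (2.2), $|\varphi'(\lambda)|\lesssim d^\varepsilon t^{\varepsilon-1}$. The Hardy–Littlewood lemma now gives (a).

(b) Let $x=\varphi(r\xi)\to\zeta$ in (3.3). We get $|\Lambda_\lambda(\zeta)/\Lambda_\lambda(o)|\lesssim t^{1-\beta}$. Lemma 5 and (3.3) then give
$$|L(x)|\lesssim t^\varepsilon+q(x)\,t^{-1-\beta}(t+|F(x)-\xi|)^2\qquad(0<t\le1/2).\tag{3.4}$$
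Take $t=|F(x)-\xi|/4$.

(c) Let $|\lambda|\le1/2$. Then $|\Lambda_\lambda(o)|\asymp1$. By (a) and the Poisson formula, $|\Lambda_\lambda(\zeta)|\lesssim d^\varepsilon$. Lemma 5 gives
$$\Lambda_\lambda(x)=\Lambda_\lambda(o)\,L(x)/L(o)+O(d^\varepsilon).\tag{3.5}$$
Both $\Lambda_\lambda(o)$ and $\Lambda_\lambda(x)-\bar\lambda H(x,0)$ are holomorphic in $\lambda$. Integrating (3.5) with respect to $d\lambda$ over $|\lambda|=1/2$ therefore yields
$$|F(x)|\,q(x)=|H(x,0)|\lesssim d^\varepsilon.$$
Next, $\Lambda_0(x)=(1+|F|^2)Q(x,0)-F\,\partial_\lambda Q(x,0)$ has modulus at most $4q(x)$. So (3.5) at $\lambda=0$ gives $|L|\lesssim q+d^\varepsilon$. Multiply by $|F|$.

(d) Taking $t=c|L(x)|^{1/\varepsilon}$ in (3.4), with $c$ small, shows that $q$ is at least a constant times a fixed power of $|L|$. Differentiating $H(x,F(x))=0$ gives
$$\nabla F=\frac{h(F)}{(1-|F|^2)\,Q(x,F)},\qquad\text{so}\qquad|\nabla F|\lesssim\frac1{q\,(1-|F|)^3}.$$
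The Schwarz lemma gives $|\nabla F|\le2(1-|F|)/\delta$. Multiplying the first bound by the cube of the second, we obtain $|\nabla F|^4\lesssim q^{-1}\delta^{-3}$. ∎

## 4. Holomorphic cut-off functions

Let $\zeta_1,\zeta_2\in\partial\Omega\cap B_1$, possibly equal. Put $L_j=L_{\zeta_j}$ and
$$\sigma=\min_j|L_j|,\qquad\rho(x)=\min_j|x-\zeta_j|,\qquad\psi=\min(1,20\rho),\qquad\theta=\frac1{2m}.$$
On $\Omega$ we have $\delta\le\sigma\le\rho\le1$, and $\psi=1$ outside $B_2$. All constants are independent of $\zeta_1,\zeta_2$.

**Lemma 7.** *There is $E\in\mathcal O(\Omega)$ with $|E-\psi|\lesssim\sigma^\theta$ and $|\nabla E|\lesssim1/\sigma$.*

*Proof.* Let $\Omega^*=\bigcup_{x\in\Omega}B(x,\sigma(x)/10)$. On this set $L_j\ne0$ and $|\arg L_j|<0.6\pi$. We prove the first estimate on $\Omega^*$. The second then follows on $\Omega$ from Cauchy's inequality.

*Step 1: affine approximation.* Let $L=L_j$, let $y$ be one of the $2n$ real coordinates, and let $0<t\le1$. Apply John's theorem to the convex body $K_t=\overline\Omega\cap\{|L|\le t\}$. It gives a point $x_t$ and a centred real ellipsoid $\mathcal E$ with
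$$x_t+\mathcal E\subset K_t\subset x_t+2n\mathcal E.$$
Let $\|\cdot\|$ be the real norm with unit ball $\mathcal E$. If $v,iv\in\mathcal E$, then the disc $x_t+\frac12\mathbb Dv$ lies in $\Omega$. Since $\delta(x_t)\le t$, $m$-convexity gives
$$|v|\lesssim t^{1/m}\max(\|v\|,\|iv\|)\qquad(v\in\mathbb C^n).$$

Apply the Hahn–Banach theorem to the functional $(v,iv)\mapsto y(v)$. We obtain real linear forms $y_1,y_2$ with
$$y(v)=y_1(v)+y_2(iv),\qquad |y_1(v)|+|y_2(v)|\lesssim t^{1/m}\|v\|.$$
The form $y_2(iv)+iy_2(v)$ is complex linear and differs from $y(v)$ by $O(t^{1/m}\|v\|)$. Hence there is a complex affine function $Y_t$ with $|Y_t-y|\lesssim t^{1/m}$ on $K_t$.

For $x\in\Omega$, the point $\zeta_j+\min(1,t/|L(x)|)(x-\zeta_j)$ lies in $K_t$, as does $\zeta_j$. Since $Y_t-y$ is real affine,
$$|Y_t-y|\lesssim t^{1/m}(1+|L|/t)\tag{4.1}$$
on $\Omega$. The gradient of $Y_t-y$ is therefore $O(t^{1/m-1})$, so (4.1) holds on $\Omega^*$ too.

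*Step 2: summing over scales.* With $t_k=2^{-k}$, put
$$Y^{(j)}=Y_{t_0}+\sum_{k\ge1}(Y_{t_k}-Y_{t_{k-1}})\frac{t_k}{t_k+L}.$$
On $\Omega^*$ we have $|t_k+L|\asymp t_k+|L|$. So the $k$-th term is $O(t_k^{1/m})$, and $Y^{(j)}$ is holomorphic. At a given point choose $k_0$ with $t_{k_0}\asymp|L|$. Then
$$|Y^{(j)}-Y_{t_{k_0}}|\lesssim\sum_{k\le k_0}t_k^{1/m-1}|L|+\sum_{k>k_0}t_k^{1/m}\lesssim|L|^{1/m}.$$
Thus $|Y^{(j)}-y|\lesssim|L_j|^{1/m}$.

Put $\tau=(L_1^{-1/m}+L_2^{-1/m})^{-1}$. Then $|\arg\tau|\le0.3\pi$ and $|\tau|\asymp\sigma^{1/m}$. The function $\tau\sum_jL_j^{-1/m}Y^{(j)}$ differs from $y$ by $O(|\tau|)$. Doing this for every real coordinate gives a holomorphic map $Z:\Omega^*\to\mathbb C^{2n}$ with $|Z(x)-x|\lesssim|\tau(x)|$, where $x$ is regarded as a point of $\mathbb R^{2n}$.

*Step 3: a Gaussian integral.* As in the Baouendi–Treves approximation [BT], define
$$E(x)=(\pi\tau(x))^{-n}\int_{\mathbb R^{2n}}\psi(u)\exp\Bigl(-\frac1{\tau(x)}\sum_{i=1}^{2n}(Z_i(x)-u_i)^2\Bigr)du.$$
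This function is holomorphic on $\Omega^*$. The kernel has integral $1$ and modulus at most $C|\tau|^{-n}e^{-c|x-u|^2/|\tau|}$. Since $\psi$ is Lipschitz, $|E-\psi|\lesssim|\tau|^{1/2}\asymp\sigma^\theta$. ∎

From now on, $T_s(x)=x+s(o-x)$. The next lemma is in the spirit of Sibony's construction of Stein neighbourhoods [S].

**Lemma 8.** *There is $K\ge1$ such that, for all small $s>0$, some pseudoconvex open set $D^s$ satisfies, in the original coordinates,*
$$\{\operatorname{dist}(\cdot,D)<s/K\}\subset D^s\subset\{\operatorname{dist}(\cdot,D)<3s\}.$$

*Proof.* Choose finitely many charts as in §2 whose balls $B_1$ cover $\partial D$. In each chart, a multiple $\varrho$ of the convex function $\operatorname{dist}(\cdot,\Omega)$ satisfies
$$\operatorname{dist}(\cdot,D)\le\varrho\le K\operatorname{dist}(\cdot,D)\quad\text{on }\overline{B_3},$$
with one $K$ for all the charts.

Given $\zeta\in\partial D$, take one of these charts with $\zeta\in B_1$, and apply Lemma 7 with $\zeta_1=\zeta_2=\zeta$. For large $C$, the function $P=E+CL_\zeta^\theta$ satisfies $\operatorname{Re}P\ge\psi$ and tends to $0$ at $\zeta$. For small $s'>0$, the function $\chi=\frac12-5K\operatorname{Re}P\circ T_{s'}$ is pluriharmonic near $\overline\Omega$, and
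$$\chi<1\text{ on }\overline\Omega,\qquad\chi(\zeta)>0,\qquad\chi<-4K\text{ on }\overline\Omega\cap\partial B_3.$$
Select finitely many such triples $(W_i,\varrho_i,\chi_i)$, where $W_i$ is the relevant ball $B_3$, so that the sets $W_i\cap\{\chi_i>0\}$ cover $\partial D$. Define
$$D^s=\{x:\operatorname{dist}(x,D)<3s,\ \ \varrho_i(x)+s\chi_i(x)<2s\text{ whenever }x\in\overline{W_i}\}.$$

For small $s$, this open set satisfies the two inclusions. A point at distance $3s$ from $D$ has $\varrho_i+s\chi_i>3s$ for some $i$, so it is not in $\overline{D^s}$. At points of $\partial W_i$ within distance $3s$ of $D$, we have $\varrho_i+s\chi_i<0$, so the $i$-th condition is automatic nearby. Hence, near each of its boundary points, $D^s$ is defined by finitely many plurisubharmonic inequalities. It is therefore pseudoconvex. ∎

## 5. From local to global functions

Keep the notation of §4, and set $\psi=1$ on $D\setminus\Omega$. On $D$, $\psi$ is comparable to the distance to $\{\zeta_1,\zeta_2\}$ in the original coordinates.

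**Proposition 9.** *For integers $A,N\ge1$ there are $\eta>0$ and an integer $J$, independent of $\zeta_1,\zeta_2$, with the following property. If $f\in\mathcal O(\Omega)$ satisfies*
$$|f|\le1-\sigma^A/A,\qquad|f|\le\eta\,\sigma^{-A},\qquad|\nabla f|\le A\,\sigma^{-A}\delta^{-3/4},\tag{5.1}$$
*then there is $G\in\mathcal O(D)$ with*
$$|G|\le1-\tfrac14\psi^J\ \text{ on }D,\qquad|G-f|\lesssim\rho^N\ \text{ on }\Omega.$$
*The implied constant is independent of $f,\zeta_1,\zeta_2$.*

*Proof.* Choose integers, in this order, so that
$$\theta J\ge2A+N,\qquad I=A+J,\qquad R=8(I+1),\qquad\theta K\ge A+nR+1.$$
Constants may depend on these integers, but not on $\eta\in(0,1]$, which is chosen last.

*Step 1: cutting off.* Put $f_1=f\,(1-E^J)^K$. By Lemma 7 and Young's inequality, $|E^J-\psi^J|\le\frac12\psi^J+C\sigma^{\theta J}$. Hence
$$|1-E^J|^K\le1-\tfrac12\psi^J+C\sigma^{\theta J}.$$
For small $\eta$ it follows that
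$$|f_1|\le(1-\sigma^A/A)(1-\tfrac12\psi^J)+C\eta\sigma^{A}\le1-\tfrac12\psi^J.\tag{5.2}$$
We have $|E|\lesssim\rho^\theta$ on $\Omega$, and $|1-E|\lesssim\sigma^\theta$ outside $B_2$. Therefore
$$|f_1-f|\lesssim\rho^N,\qquad|f_1|\lesssim\eta\sigma^{-A},\qquad|\nabla f_1|\lesssim\sigma^{-A}\delta^{-3/4}\quad\text{on }\Omega,\tag{5.3}$$
$$|f_1|\lesssim\eta\,\sigma^{nR+1}\quad\text{on }\Omega\setminus B_2.\tag{5.4}$$

*Step 2: pieces that extend across the boundary.* Put $t_k=2^{-k}$, $s_k=t_k^R$ and
$$\Omega_k=\{\operatorname{dist}(\cdot,\Omega)<\delta(o)s_k/2\}.$$
By convexity, for $s_k\le s\le1$ the map $T_s$ sends $\Omega_k$ into $\{x\in\Omega:\delta(x)\ge\delta(o)s/2\}$. So the functions
$$b_0=f_1(o),\qquad b_k=f_1\circ T_{s_k}-f_1\circ T_{s_{k-1}}\quad(k\ge1)$$
satisfy $b_k\in\mathcal O(\Omega_k)$, and $\sum b_k=f_1$ on $\Omega$.

For $x\in\Omega$ we have $\delta(T_sx)\gtrsim s$ and $\sigma(T_sx)\asymp\sigma(x)+s$. The last two bounds in (5.3) give
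$$|b_k|\lesssim\sigma^{-A}\min(\eta,s_k^{1/4})\le\eta^{1/2}\,t_k^{I+1}\sigma^{-A}\quad\text{on }\Omega.$$
On $\Omega_k$ we have $\operatorname{Re}L_j>-t_k/2$. Thus
$$\omega_k=\left(1-\Bigl(\frac{L_1L_2}{(L_1+t_k)(L_2+t_k)}\Bigr)^{I}\right)^{K}$$
is holomorphic there and satisfies
$$|1-\omega_k|\lesssim(\sigma/t_k)^I,\qquad|\omega_k|\lesssim\bigl(t_k/(\sigma+t_k)\bigr)^K.$$
Consequently
$$\sum_k|b_k|\,|1-\omega_k|\lesssim\eta^{1/2}\sigma^J\quad\text{on }\Omega.\tag{5.5}$$

We also have
$$|b_k\omega_k|\lesssim\eta\,t_k^{nR+1}\quad\text{on }\Omega_k\setminus B_3.\tag{5.6}$$
Indeed, if $s_{k-1}\le1/40$, both contractions in the definition of $b_k$ send this set into $\Omega\setminus B_2$. Then (5.4) gives $|b_k|\lesssim\eta(\sigma+t_k)^{nR+1}$, and (5.6) follows because $K\ge nR+1$. For the finitely many other $k$, (5.3) gives $|b_k|\lesssim\eta$.

*Step 3: the $\bar\partial$-correction.* We solve on shrinking neighbourhoods, following the method of Hörmander–Wermer [HW] and Dufresnoy [D]. In this step, distances and integrals refer to the original coordinates.

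By Lemma 8 there are uniformly bounded pseudoconvex open sets $D_k$ that contain the $cs_k$-neighbourhood of $D$ and satisfy $D_k\cap B_6\subset\Omega_k$. Fix $\chi\in C_0^\infty(B_5)$ with $0\le\chi\le1$ and $\chi=1$ on $B_4$. The form $b_k\omega_k\bar\partial\chi$, extended by zero, is smooth and $\bar\partial$-closed on $D_k$. Its support stays uniformly away from $\zeta_1$ and $\zeta_2$.

Hörmander's theorem [H, Theorem 4.4.2] solves $\bar\partial$ in $L^2(e^{-\phi})$ on a bounded pseudoconvex open set, for any plurisubharmonic $\phi$, with a constant depending only on the diameter. With (5.6), it gives smooth functions $u_k$ on $D_k$ such that $\bar\partial u_k=b_k\omega_k\bar\partial\chi$ and
$$\int_{D_k}\frac{|u_k|^2}{(|x-\zeta_1||x-\zeta_2|)^{2(J+n)}}\lesssim\bigl(\eta\,t_k^{nR+1}\bigr)^2.$$
For $x\in D$, use the standard interior estimate
$$|u_k(x)|\lesssim r^{-n}\|u_k\|_{L^2(B(x,r))}+r\sup_{B(x,r)}|\bar\partial u_k|$$
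with $r=c's_k\psi(x)$ and $c'$ small. The first term is $\lesssim\eta t_k\psi(x)^J$. The second is $\lesssim\eta t_k$, and it vanishes unless $\psi(x)=1$. Hence $|u_k|\lesssim\eta t_k\psi^J$ on $D$.

The series $G=\sum_k(\chi b_k\omega_k-u_k)$ thus converges locally uniformly to a holomorphic function on $D$. By (5.5),
$$|G-\chi f_1|\lesssim\eta^{1/2}\psi^J.$$
For small $\eta$, this and (5.2) give $|G|\le1-\frac14\psi^J$. Finally, $|G-f|\lesssim\rho^N$ on $\Omega$ follows from (5.3), because $J\ge N$ and $\rho\gtrsim1$ where $\chi\ne1$. ∎

## 6. Proof of Theorem 2

Choose $\Omega\subset D\cap U$ as in §2. Since $l_{D\cap U}\le l_\Omega$, it suffices to prove
$$l_\Omega^*(z,w)\le(1+C\delta(z)\delta(w))\,c_D^*(z,w)\tag{6.1}$$
for distinct $z,w$ near $p$.

Take $\varphi,F,d$ as in §3, with $z=\varphi(\mu)$ and $w=\varphi(\nu)$. Write $\mu=|\mu|\xi_1$ and $\nu=|\nu|\xi_2$ with $\xi_j\in\mathbb T$, and put $\zeta_j=\varphi(\xi_j)$. By (2.2),
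$$d(1-|\mu|)\le2\delta(z),\qquad d(1-|\nu|)\le2\delta(w).\tag{6.2}$$
So Lemma 6(a) gives $\zeta_1,\zeta_2\in B_1$ when $z,w$ are close to $p$.

*Step 1: a self-map of the disc.* Let $M\ge1$ and $b=Md$. For $\lambda\in\mathbb D$ put $r=r(\lambda)=\min_j|\lambda-\xi_j|$ and
$$g_j=\frac{\xi_j+\lambda}{\xi_j-\lambda},\qquad V=\frac{b^2}{b+g_1+g_2},\qquad\Gamma=g_1+V,\qquad S=\frac{\Gamma-\Gamma_0}{\Gamma+\Gamma_0},$$
where $\Gamma_0=\Gamma(0)=1+b^2/(b+2)\asymp1+b$. Then $S\in\mathcal O(\mathbb D,\mathbb D)$ and $S(0)=0$.

We have $|g_j|\le2/r$, $|g_j-1|\le2|\lambda|/r$, $|g_j'|\le2/r^2$ and $|b+g_1+g_2|\ge b$. Hence, uniformly in $M$,
$$|\Gamma-\Gamma_0|\le\frac{6|\lambda|}r,\qquad|\Gamma'|\le\frac6{r^2},\qquad\Gamma_0\le|\Gamma+\Gamma_0|\lesssim\frac{1+b}r,\qquad\operatorname{Re}\Gamma\gtrsim\frac{b^3r^2}{(1+b)^2}.$$
Since $1-|S|^2=4\Gamma_0\operatorname{Re}\Gamma/|\Gamma+\Gamma_0|^2$ and $b/(1+b)\ge d/2$, we get
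$$|S|\lesssim\frac{|\lambda|}{(1+b)r},\qquad|S'|\lesssim r^{-2},\qquad1-|S|\gtrsim d^3r^4,\qquad|1-S|\gtrsim r.\tag{6.3}$$

*Step 2: globalizing $f=S\circ F$.* Lemma 6 gives $r(F)\gtrsim\sigma^{1/\varepsilon}$ and $|F|\lesssim d^\varepsilon/\sigma$. By (6.3) and Lemma 6(d),
$$|f|\lesssim\frac{d^\varepsilon}{1+Md}\,\sigma^{-1-1/\varepsilon}\le M^{-\varepsilon}\sigma^{-1-1/\varepsilon},\qquad|\nabla f|\lesssim\sigma^{-3/\varepsilon}\delta^{-3/4}.$$
Where $|F|\le1/2$, the Schwarz lemma gives $|f|\le1/2$. Where $|F|>1/2$, we have $d\gtrsim\sigma^{1/\varepsilon}$, so $1-|f|\gtrsim\sigma^{7/\varepsilon}$.

Thus $f$ satisfies (5.1) with an integer $A$ independent of $M,z,w$, and with $CM^{-\varepsilon}$ in place of $\eta$. Fix $N\ge4/\varepsilon$, and then fix $M$ so large that Proposition 9 applies. Constants may now depend on $M$. We obtain $G\in\mathcal O(D,\mathbb D)$ with $|G-f|\lesssim\rho^N$. By Lemma 6(a),
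$$|G\circ\varphi-S|\lesssim(dr)^4.\tag{6.4}$$

*Step 3: the loss along the geodesic.* Put
$$\widetilde\Gamma=\Gamma_0\frac{1+G\circ\varphi}{1-G\circ\varphi},\qquad v=\widetilde\Gamma-g_1.$$
Where $dr$ is small, (6.3) and (6.4) give $|1-G\circ\varphi|\gtrsim r$, and hence $|\widetilde\Gamma-\Gamma|\lesssim d^4r^2$. This applies near $\xi_1$. By (6.2), it also applies at $\mu$ and $\nu$.

In particular $v$ is bounded near $\xi_1$, so the Herglotz measure of $\widetilde\Gamma$ has mass $1$ at $\xi_1$. Removing this mass shows that $\operatorname{Re}v\ge0$ on $\mathbb D$. Also $|V(\mu)|\le b^2/\operatorname{Re}g_1(\mu)$ and $|V(\nu)|\le b^2/\operatorname{Re}g_2(\nu)$. Therefore
$$|v(\mu)|\lesssim d^2(1-|\mu|),\qquad|v(\nu)|\lesssim d^2(1-|\nu|).$$
Let $a_1,a_2$ be the values of $\operatorname{Re}v/\operatorname{Re}g_1$ at $\mu,\nu$. Then
$$a_1\lesssim d^2(1-|\mu|)^2\lesssim\delta(z)^2,\qquad a_2\lesssim d^2|\xi_1-\nu|^2\lesssim1.$$
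So $a_1a_2\le1/4$ for $z$ close to $p$. Since $1-|\mu|\le|1-\bar\mu\nu|$ and $|\xi_1-\nu|\le2|1-\bar\mu\nu|$, we also have $a_1+a_2\lesssim d^2|1-\bar\mu\nu|^2$.

Put $k=l_\Omega(z,w)=k_{\mathbb D}(\mu,\nu)$. Then $|1-\bar\mu\nu|^2=(1-|\mu|^2)(1-|\nu|^2)\cosh^2k$, and (6.2) gives
$$a_1+a_2\lesssim\delta(z)\delta(w)\cosh^2k.\tag{6.5}$$

In the right half-plane, the hyperbolic sine of the distance between $u$ and $u'$ is $|u-u'|/(2\sqrt{\operatorname{Re}u\operatorname{Re}u'})$. The map $g_1$ is an isometry. The Schwarz–Pick lemma for $v$ therefore gives
$$|v(\mu)-v(\nu)|\le\sqrt{a_1a_2}\,|g_1(\mu)-g_1(\nu)|.$$
Using $G$ as a competitor for $c_D$, we find
$$\sinh c_D(z,w)\ge\frac{|\widetilde\Gamma(\mu)-\widetilde\Gamma(\nu)|}{2\sqrt{\operatorname{Re}\widetilde\Gamma(\mu)\operatorname{Re}\widetilde\Gamma(\nu)}}\ge\frac{1-\sqrt{a_1a_2}}{\sqrt{(1+a_1)(1+a_2)}}\,\sinh k.$$
Since $\coth^2=1+\sinh^{-2}$, this and (6.5) give
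$$\coth^2c_D(z,w)\le\coth^2k+\frac{C(a_1+a_2)}{\sinh^2k}\le\bigl(1+C'\delta(z)\delta(w)\bigr)\coth^2k.$$
This proves (6.1). ∎

## 7. Proofs of Theorem 1 and Corollary 3

*Proof of Theorem 1.* Put $w=z+tX$ in (6.1), divide by $t$, and let $t\to0^+$. Since $l_\Omega=c_\Omega$, we get
$$\kappa_D\le\kappa_\Omega=\gamma_\Omega\le(1+C\delta_D^2)\gamma_D$$
near each boundary point. On compact subsets of $D$, the quotient $\kappa_D/\gamma_D$ is bounded. This proves (1.2).

By compactness, it suffices to prove (1.4) for $(z,w)$ near a given $(p,q)\in\overline D\times\overline D$. We always have $c_D^*\gtrsim|z-w|$. If $p,q\in D$, then $l_D^*\lesssim|z-w|$ and $\Delta\asymp1$, which suffices. If $p=q\in\partial D$, use Theorem 2.

By symmetry, the remaining case is $p\in\partial D$, $q\ne p$. Here $c_D^*\gtrsim1$ and $l_D^*\le1$, so it is enough to show that $1-c_D^*\lesssim\Delta$. For every $G\in\mathcal O(D,\mathbb D)$,
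$$1-c_D^*(z,w)^2\le\frac{(1-|G(z)|^2)(1-|G(w)|^2)}{|1-\overline{G(z)}G(w)|^2}.\tag{7.1}$$

In the chart at $p$, let $\zeta_1=\zeta_2=\zeta$ be a boundary point nearest to $z$. For $M\ge1$, the function $f=1/(1+ML_\zeta)$ satisfies (5.1) with $A=4$ and $\eta=1/M$. For a fixed large $M$, Proposition 9 with $N=1$ gives $P_1\in\mathcal O(D)$ such that, in the original coordinates,
$$|P_1(x)|\le1-c|x-\zeta|^J,\qquad|1-P_1(z)|\lesssim\delta_D(z).$$
If $q\in D$, take $G=P_1$ in (7.1).

If $q\in\partial D$, construct $\zeta'$ and $P_2$ in the same way for $w$. Increasing $J$ and decreasing $c$, we may use the same constants for both. Let $u(x)=\langle x-\zeta,\zeta'-\zeta\rangle/|\zeta'-\zeta|^2$, with the Hermitian product, and put
$$\Pi=(1-u^J)^J,\qquad G=\Pi P_1^K-(1-\Pi)P_2^K.$$
Then $|1-\Pi|\lesssim|x-\zeta|^J$ and $|\Pi|\lesssim|x-\zeta'|^J$. If $x\in D$ is at least as close to $\zeta$ as to $\zeta'$, and $t=|x-\zeta|^J$, then
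$$|G(x)|\le(1+Ct)e^{-cKt}+Ct\,e^{-c'K}<1$$
for a fixed large integer $K$. The other case is symmetric, so $G\in\mathcal O(D,\mathbb D)$. Finally, $G(z)=1+O(\delta_D(z))$ and $G(w)=-1+O(\delta_D(w))$. Now (7.1) gives $1-c_D^*\lesssim\Delta$. ∎

*Proof of Corollary 3.* We use three known upper bounds.

- On bounded $C^{1,\alpha}$ domains, $l_D\le\frac12\log(1/\Delta)+C$ [NPT, Theorem 1].
- On such domains, $k_D\le\log(1+Ca)$ with $a=|z-w|/\sqrt\Delta$ [NA, Corollary 8].
- Near a $C^{1,1}$ boundary point, $k_D\le\log(1+Ca)$ with $a$ as in (1.5) [NT2, Theorem 6].

First, $\cosh^2l_D\lesssim e^{2c_D}$. If $\Delta e^{2c_D}$ is small, this holds because (1.4) gives $1-l_D^*\ge e^{-2c_D}-C\Delta\ge\frac12e^{-2c_D}$. Otherwise it follows from the first bound above.

With $y=e^{c_D}-1$, we deduce that
$$l_D-c_D\le(l_D^*-c_D^*)\cosh^2l_D\lesssim\Delta\,c_D^*e^{2c_D}\lesssim\Delta\,y(1+y).$$
Dividing by $c_D$ gives $l_D/c_D-1\lesssim\Delta\,y(1+y)/\log(1+y)$. The other two bounds give $y\lesssim a$. Both right-hand sides are increasing and doubling in $y$, so (1.1) follows. ∎

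## 8. Proof of Proposition 4

The map $\Phi(x)=(e^{x_1},x')$ is a covering of $D=D_\Theta$ by the smooth convex domain
$$\widetilde D=\{\Theta(\operatorname{Re}x_1)+|x'|^2<1\}.$$
So $D$ is locally convexifiable. The domain $\widetilde D$ contains no complex line, so it is taut. Lempert's theorem holds on it by exhaustion.

Let $\tilde z$ be a lift of $z\in D$. Take a complex geodesic $\varphi$ of $\widetilde D$ with $\varphi(0)=\tilde z$ and $\varphi(r)=\tilde z+(2\pi i,0)$, and write $r=\tanh\ell$. For $X=(\Phi\circ\varphi)'(0)$ we have $\kappa_D(z;X)=1$, since coverings preserve the Kobayashi metric. If $f\in\mathcal O(D,\mathbb D)$ and $f(z)=0$, then $f\circ\Phi\circ\varphi$ vanishes at both $0$ and $r$. Hence $\gamma_D(z;X)\le r$, and
$$\frac{\kappa_D(z;X)}{\gamma_D(z;X)}\ge\coth\ell\ge1+e^{-2\ell}.\tag{8.1}$$

(a) The defining polynomial of $\widetilde D$ has degree $2k$ and vanishes identically on no complex line. So the type is at most $2k$, with equality where $\operatorname{Re}x_1=0$.

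Using interior tangent balls, any point $x\in\widetilde D$ can be moved to a fixed depth at Kobayashi cost at most $\frac12\log(1/\delta_{\widetilde D}(x))+C$. Hence $\ell\le\log(1/\delta_D(z))+C$, and (8.1) gives the first claim.

The annulus $D\cap\{z'=0\}$ is a holomorphic retract of $D$, so $l_D$ and $c_D$ can be computed in it. Take a universal covering of the annulus by $\mathbb D$ that sends $0$ to $w$. Let $\lambda_0$ be a preimage of $z$ of least modulus, and let $\lambda_1$ be its image under a generator of the deck group. Then
$$l_D^*(z,w)=|\lambda_0|,\qquad c_D^*(z,w)\le|\lambda_0\lambda_1|.$$
In the strip model, the points corresponding to $0$ and $\lambda_1$ are at bounded Euclidean distance. The tangent-ball argument gives $k_{\mathbb D}(0,\lambda_1)\le\frac12\log(1/\Delta)+C$. Thus $1-|\lambda_1|\gtrsim\Delta$, which is the second claim.

(b) On an analytic disc in $\partial D$, the subharmonic functions $\Theta(\log|z_1|)$ and $|z'|^2$ have constant sum, so both are harmonic. Hence $z'$ is constant, and then so is $z_1$.

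For small $t>0$, take $z=(1,s,0,\dots,0)$ with $s>0$ and $1-s^2=e^{-1/t^2}$. Then $\delta_D(z)\le e^{-1/t^2}$. The two lifts lie in the strip $\{|\operatorname{Re}x_1|<t\}\times\{z'\}\subset\widetilde D$, so $\ell\le\pi^2/(2t)$. By (8.1),
$$\frac{\kappa_D(z;X)}{\gamma_D(z;X)}-1\ge e^{-\pi^2/t}.$$
As $t\to0$, this is not $O(\delta_D(z)^\varepsilon)$ for any $\varepsilon>0$. ∎

## References

[BT] M. S. Baouendi, F. Treves, *A property of the functions and distributions annihilated by a locally integrable system of complex vector fields*, Ann. of Math. 113 (1981).

[D] A. Dufresnoy, *Sur l'opérateur d″ et les fonctions différentiables au sens de Whitney*, Ann. Inst. Fourier 29 (1979).

[E] A. Edigarian, *Non-comparable invariant metrics and failure of Gromov hyperbolicity on a real-analytic pseudoconvex domain*, arXiv:2610.36124.

[H] L. Hörmander, *An Introduction to Complex Analysis in Several Variables*, 3rd ed., North-Holland, 1990.

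[HW] L. Hörmander, J. Wermer, *Uniform approximation on compact sets in $\mathbb C^n$*, Math. Scand. 23 (1968).

[JN] M. Jarnicki, N. Nikolov, *Behavior of the Carathéodory metric near strictly convex boundary points*, Univ. Iagel. Acta Math. 40 (2002).

[JP] M. Jarnicki, P. Pflug, *Invariant Distances and Metrics in Complex Analysis*, de Gruyter, 1993.

[L] L. Lempert, *Holomorphic retracts and intrinsic metrics in convex domains*, Anal. Math. 8 (1982).

[M] P. R. Mercer, *Complex geodesics and iterates of holomorphic maps on convex domains in $\mathbb C^n$*, Trans. Amer. Math. Soc. 338 (1993).

[N1] N. Nikolov, *Behavior of invariant metrics near convexifiable boundary points*, Czechoslovak Math. J. 53 (2003).

[N2] N. Nikolov, *Comparison and localization of invariant functions on strongly pseudoconvex domains*, arXiv:2209.03728.

[NA] N. Nikolov, L. Andreev, *Estimates of the Kobayashi and quasi-hyperbolic distances*, Ann. Mat. Pura Appl. 196 (2017).

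[NPT] N. Nikolov, P. Pflug, P. J. Thomas, *Upper bound for the Lempert function of smooth domains*, Math. Z. 266 (2010).

[NT1] N. Nikolov, P. J. Thomas, *Quantitative localization and comparison of invariant distances of domains in $\mathbb C^n$*, arXiv:2109.01944.

[NT2] N. Nikolov, P. J. Thomas, *Optimal bounds for the Kobayashi distance near $C^2$-smooth boundary points*, arXiv:2506.06507.

[RWK] H. Royden, P.-M. Wong, S. G. Krantz, *The Carathéodory and Kobayashi/Royden metrics by way of dual extremal problems*, arXiv:1105.6109.

[S] N. Sibony, *Une classe de domaines pseudoconvexes*, Duke Math. J. 55 (1987).
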